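\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\baselineskip14pt
\title[Bases of affine walled Brauer-Clifford superalgebras]{A short proof of the basis theorem for affine walled Brauer-Clifford superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Rui, Song and Su proved that the regular monomials form a basis of the affine walled Brauer-Clifford superalgebra $BC_{r,t}^{\rm aff}$. We give an elementary proof of this theorem over any commutative ring containing $2^{-1}$. We map $BC_{r,t}^{\rm aff}$ to the finite dimensional superalgebra $BC_{r+k,t}$, in which all $k$ new strands lie on one side of the wall, and we recover a monomial from the cycles of a permutation. No Lie superalgebra and no representation theory enter the argument. We also deduce that a cyclotomic walled Brauer-Clifford superalgebra is free of the expected rank exactly when it is admissible.
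\end{abstract}

\sloppy\maketitle
\tableofcontents

\section{Introduction}

Schur's duality describes the endomorphisms of tensor powers of the natural $GL_n(\C)$-module by means of symmetric groups. For the queer Lie superalgebra $\mathfrak q(n)$, Sergeev~\cite{Ser} showed that this role is played by the Hecke-Clifford superalgebras. When copies of the dual module are allowed as well, one obtains the walled Brauer algebras of Koike~\cite{Koi} and Turaev~\cite{Tur} in the first case, and the walled Brauer-Clifford superalgebras $BC_{r,t}$ of Jung and Kang~\cite{JK} in the second.

Gao, Rui, Song and Su~\cite{GRSS} defined an affine version $BC_{r,t}^{\rm aff}$ by generators and relations. Their main theorem \cite[Theorems~5.14 and~5.15]{GRSS} states that the regular monomials form a basis of it, and of each of its specializations $\widetilde{BC}_{r,t}$. From this they derived a basis theorem for the cyclotomic quotients \cite[Theorem~6.10]{GRSS}. The difficulty is linear independence. Jucys-Murphy elements give homomorphisms $BC_{r,t}^{\rm aff}\to BC_{r+k,t+k}$, but these force the parameter $\omega_1$ to vanish. The proof in \cite{GRSS} therefore first establishes a basis of certain level two quotients, using typical $\mathfrak q(n)$-modules. It then constructs homomorphisms into these quotients and analyses their leading terms.

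Another proof of linear independence follows from the basis theorem of Brundan, Comes and Kujawa~\cite{BCK} for the degenerate affine oriented Brauer-Clifford supercategory. It rests on an action of that supercategory on $\mathfrak q(n)$-supermodules and on a generic Verma supermodule. The cyclotomic supercategories are treated in \cite{BCK}, and in \cite{GRSS2} through parabolic category $\mathcal O$. More recently, Barbier and Schelstraete~\cite{BS} have used rewriting theory to prove basis theorems for related unoriented categories, which have no Clifford generators.

The observation behind this paper is that one should add strands on \emph{one side of the wall only}. There is a homomorphism from the affine superalgebra to $BC_{r+k,t}$, and it has three advantages.
\begin{itemize}
\item It sends $\omega_1$ to $-2k$. These infinitely many values are enough, so no level two quotient and no Lie superalgebra is needed.
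\item It sends every $\omega_n$ into the Hecke-Clifford superalgebra of the new strands, with which the images of $x_1$ and $\bar x_1$ visibly commute. So the centrality of these elements requires no formula for them.
\item The leading terms of the image of a monomial are diagrams which, read as permutations, display all the exponents of the monomial in their cycles.
\end{itemize}
We import only two results, both about finite dimensional algebras: the presentation of the walled Brauer algebra, and the dimension of $BC_{r,t}$ over $\C$. Everything else, including spanning, is proved below. We do not consider the supercategories of \cite{BCK}, or their comparison with $BC_{r,t}^{\rm aff}$.

The general strategy of testing an affine algebra on Jucys-Murphy elements in larger finite algebras is not new. It was used by Nazarov~\cite{Na} for Brauer algebras, by Molev and Olshanski~\cite{MO} for symmetric groups, and by Rui and Su~\cite{RSu} for walled Brauer algebras. The closest precedents for our homomorphism are \cite[Theorem~3.12]{RSu} and \cite[Theorem~3.7]{GRSS}, which add strands on both sides. Filtering by the number of new points that a permutation moves is the method of \cite{MO} and of Khovanov~\cite{Kh}; see \cite{RoSa} for wreath products. The identities in Lemma~\ref{bubble} and the description of the cyclotomic ideal in Proposition~\ref{ideal} come from \cite[Sections~2, 3 and~6]{GRSS}. We reprove them, and we obtain the latter from the same computation that gives spanning.

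Section~2 collects what we need about $BC_{r,t}$. Section~3 defines the affine superalgebra and proves that the regular monomials span it. Section~4 constructs the homomorphisms and proves the main result, Theorem~\ref{main}. Section~5 treats the cyclotomic quotients.

\section{Walled Brauer-Clifford superalgebras}

In the whole paper, $R$ is a commutative ring in which $2$ is invertible, $r$ and $t$ are positive integers, and $[y,z]=yz-zy$. The group $W=\Sigma_r\times\bar\Sigma_t$ permutes the \emph{labels} $1,\ldots,r$ and $\bar1,\ldots,\bar t$. Its Coxeter generators are $s_i=(i,i+1)$ and $\bar s_j=(\bar j,\overline{j+1})$, and permutations are composed from right to left. A relation that mentions a nonexistent generator is to be omitted.

\begin{Defn}[\cite{JK}, {\cite[Definition~2.1]{GRSS}}]\label{bc}
The $R$-superalgebra $BC_{r,t}$ has even generators $e_1,s_1,\ldots,s_{r-1},\bar s_1,\ldots,\bar s_{t-1}$, odd generators $c_1,\ldots,c_r,\bar c_1,\ldots,\bar c_t$, and the following relations.
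\begin{itemize}
\item[(1)] The $s_i$ and $\bar s_j$ satisfy the Coxeter relations of $W$, and conjugation by $W$ permutes the odd generators as it permutes the labels.
\item[(2)] Distinct odd generators anticommute, $c_i^2=-1$ and $\bar c_j^2=1$.
\item[(3)] $e_1$ commutes with $s_i,\bar s_i,c_i,\bar c_i$ for $i\ge2$.
\item[(4)] $e_1c_1=e_1\bar c_1$, \ $c_1e_1=\bar c_1e_1$, \ $e_1c_1e_1=0$.
\item[(5)] $e_1^2=0$, \ $e_1s_1e_1=e_1$, \ $e_1\bar s_1e_1=e_1$.
\item[(6)] $e_1s_1\bar s_1e_1s_1=e_1s_1\bar s_1e_1\bar s_1$, \ $s_1e_1s_1\bar s_1e_1=\bar s_1e_1s_1\bar s_1e_1$.
\end{itemize}
\end{Defn}

A (walled Brauer) \emph{diagram} has a top row and a bottom row of vertices, each indexed by the $r+t$ labels. Call the unbarred bottom vertices and the barred top vertices \emph{sources}, and the other vertices \emph{targets}. The edges of the diagram form a bijection from the sources to the targets. Thus a diagram $D$ amounts to a permutation $\widehat D$ of the $r+t$ labels. The product $DD'$ is obtained by stacking $D$ on top of $D'$, and it is zero if a loop appears. An element $w\in W$ is the diagram joining each bottom vertex $v$ to the top vertex $w(v)$. We write $e_{i,j}$ for the diagram whose permutation is $(i,\bar j)$.

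The relations of Definition~\ref{bc} that involve no odd generator are a presentation of this diagram algebra, with $e_1=e_{1,1}$; see \cite[Theorem~4.1]{Ni} or \cite[Theorem~2.4]{RSu}. So diagrams define elements of $BC_{r,t}$, and these multiply by stacking. Conjugating (3) and (4) by $W$, we see that $e_{i,j}$ commutes with all odd generators other than $c_i,\bar c_j$, and that $e_{i,j}c_i=e_{i,j}\bar c_j$ and $c_ie_{i,j}=\bar c_je_{i,j}$. Every diagram can be written as
\begin{equation}\label{fact}
D=w\,e_{1,1}e_{2,2}\cdots e_{n,n}\,w'\qquad(w,w'\in W,\ n\ge0),
\end{equation}
where the factors $e_{i,i}$ commute. Moving a generator through \eqref{fact} gives the next lemma, which says that an odd generator slides from one end of an edge to the other.

\begin{Lemma}\label{slide}
Let $D$ be a diagram.
\begin{itemize}
\item[(1)] If the top vertex $i$ is joined to the bottom vertex $a$, then $c_iD=Dc_a$. If the top vertex $\bar l$ is joined to the bottom vertex $\bar j$, then $\bar c_lD=D\bar c_j$.
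\item[(2)] If $i$ and $\bar j$ are joined in the top row, then $D=e_{i,j}D'$ for a diagram $D'$, and $c_iD=\bar c_jD$. If they are joined in the bottom row, then $Dc_i=D\bar c_j$.\qed
\end{itemize}
\end{Lemma}

Put $c^\alpha=c_1^{\alpha_1}\cdots c_r^{\alpha_r}$ and $\bar c^{\,\delta}=\bar c_1^{\,\delta_1}\cdots\bar c_t^{\,\delta_t}$, and let
\[
\mathcal B_{r,t}=\{c^\alpha D\bar c^{\,\delta}\mid D\text{ a diagram},\ \alpha\in\{0,1\}^r,\ \delta\in\{0,1\}^t\}.
\]
This is the set in \cite[Theorem~2.4]{GRSS}, where the diagrams are listed as products $d_1^{-1}e^fwd_2$.

\begin{Theorem}[Jung-Kang]\label{JK}
The set $\mathcal B_{r,t}$ spans $BC_{r,t}$, and it is a basis when $R=\C$.
\end{Theorem}

\begin{proof}
The span of $\mathcal B_{r,t}$ contains $1$. It is stable under left multiplication by $W$, by the $c_i$, and, by Lemma~\ref{slide}, by the $\bar c_j$. Since $e_1$ commutes with $c_2,\ldots,c_r$, it remains to consider $e_1c_1D=e_1\bar c_1D$. By Lemma~\ref{slide}, this is $e_1D\bar c_j$, or $c_ie_1D$ with $i\ge2$, or $e_1c_1e_1D'=0$. So $\mathcal B_{r,t}$ spans. Over $\C$, \cite[Theorem~5.1]{JK} identifies $BC_{r,t}$ with a diagram superalgebra of dimension $2^{r+t}(r+t)!$, which proves the second assertion.
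\end{proof}

For $a\ne i$ and $l\ne j$, define
\begin{equation}\label{taurho}
\begin{aligned}
\tau_{a,i}&=(a,i)+c_a(a,i)c_a^{-1}=(a,i)+c_i(a,i)c_i,\\
\rho_{a,j}&=e_{a,j}+c_ae_{a,j}c_a^{-1}=e_{a,j}-\bar c_je_{a,j}\bar c_j,\\
\bar\tau_{l,j}&=(\bar l,\bar j)-\bar c_j(\bar l,\bar j)\bar c_j.
\end{aligned}
\end{equation}
For a set $S$ of unbarred labels, let $HC_S$ be the subalgebra generated by the $c_a$ and the transpositions $(a,b)$ with $a,b\in S$.

\begin{Lemma}\label{basic}
The following hold in $BC_{r,t}$.
\begin{itemize}
\item[(1)] $\tau_{a,i}$ anticommutes with $c_i$, and $\rho_{a,j}$ anticommutes with $\bar c_j$. Each of them commutes with all the other odd generators.
\item[(2)] The sums $\sum_{a\in S}\tau_{a,i}$ (for $i\notin S$) and $\sum_{a\in S}\rho_{a,j}$ commute with $HC_S$.
\item[(3)] Multiplication by $e_1$ on either side kills $\rho_{a,1}-\tau_{a,1}$ (for $a\neq1$). Multiplication by $e_{a,1}$ on either side kills $\rho_{a,2}-\bar\tau_{1,2}$.
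\end{itemize}
\end{Lemma}

\begin{proof}
Part (1) is read off from the two expressions in \eqref{taurho}. Part (2) follows, because a permutation of $S$ permutes the summands. For (3), stacking diagrams shows that $e_1$ kills $e_{a,1}-(a,1)$ on either side. Since $c_a$ commutes with $e_1$, the same holds for the conjugate of this element by $c_a$. Likewise $e_{a,1}$ kills $e_{a,2}-\bar s_1$ on either side and commutes with $\bar c_2$.
\end{proof}

\section{Affine walled Brauer-Clifford superalgebras}

Fix $\omega_1,\omega_3,\omega_5,\ldots\in R$, and put $\omega_n=0$ for even $n\ge0$. Let $\omega:R[u]\to R$ be the linear map with $\omega(u^n)=\omega_n$.

\begin{Defn}[{\cite[Definitions~3.1 and~3.13]{GRSS}}]\label{aff}
The superalgebra $\widetilde{BC}_{r,t}$ is obtained from $BC_{r,t}$ by adjoining even generators $x_1,\bar x_1$ with the following relations.
\begin{itemize}
\item[(A1)] $x_1$ anticommutes with $c_1$ and commutes with the generators of $BC_{r,t}$ other than $c_1,s_1,e_1$. Likewise, $\bar x_1$ anticommutes with $\bar c_1$ and commutes with the generators of $BC_{r,t}$ other than $\bar c_1,\bar s_1,e_1$.
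\item[(A2)] $[x_1,\,s_1x_1s_1-\tau_{1,2}]=0$ and $[\bar x_1,\,\bar s_1\bar x_1\bar s_1-\bar\tau_{1,2}]=0$.
\item[(A3)] $[e_1,s_1x_1s_1]=0$ and $[e_1,\bar s_1\bar x_1\bar s_1]=0$.
\item[(A4)] $e_1(x_1+\bar x_1)=0=(x_1+\bar x_1)e_1$.
\item[(A5)] $[x_1,\,\bar x_1+\rho_{1,1}]=0$.
\item[(A6)] $e_1x_1^ne_1=\omega_ne_1$ for all $n\ge0$.
\end{itemize}
Given only $\omega_1\in R$, the \emph{affine walled Brauer-Clifford superalgebra} $BC_{r,t}^{\rm aff}$ is the superalgebra $\widetilde{BC}_{r,t}$ over the polynomial ring $R[\omega_3,\omega_5,\ldots]$, regarded as an $R$-superalgebra.
\end{Defn}

From now on we write $A=\widetilde{BC}_{r,t}$.

\begin{Lemma}\label{bubble}
For every $p\in R[u]$, the following hold in $A$.
\begin{itemize}
\item[(1)] $e_1p(x_1)c_1e_1=0$.
\item[(2)] $e_1p(x_1)\bar x_1=-e_1p(x_1)x_1-\omega(p)e_1$.
\item[(3)] There is $p^*\in R[u]$ with $e_1p(x_1)=e_1p^*(\bar x_1)$.
\end{itemize}
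\end{Lemma}

\begin{proof}
We drop the subscript $1$. By (A5), $ex^n(\bar x+e-cec)=e(\bar x+e-cec)x^n$. Since $e^2=ece=0$, relation (A4) turns this into
\begin{equation}\label{rec}
ex^n\bar x+ex^ne-ex^ncec=-ex^{n+1}.
\end{equation}
Multiplying on the right by $ce$ gives $ex^n\bar xce=-ex^{n+1}ce$. On the other hand, $\bar xce=c\bar xe=-cxe=xce$. Hence $2ex^{n+1}ce=0$, which together with $ece=0$ proves (1). Now \eqref{rec} becomes (2). By (2) and induction, $e\bar x^n=eq_n(x)$ for a polynomial $q_n$ with leading term $(-u)^n$. The $q_n$ form a basis of $R[u]$, and (3) follows.
\end{proof}

The definition in \cite{GRSS} also lists the relations $e_1\bar x_1^ne_1=\bar\omega_ne_1$. The standing hypothesis \cite[Assumption~3.6]{GRSS} prescribes $\bar\omega_n=\omega(q_n)$, with $q_n$ as in the last proof. So these relations follow from ours, and the two definitions agree.

Let $X_i=(1,i)x_1(1,i)$ and $\bar X_j=(\bar1,\bar j)\bar x_1(\bar1,\bar j)$, with $X_1=x_1$ and $\bar X_1=\bar x_1$. Conjugating the relations by $W$ gives the following facts, which we use freely. The group $W$ permutes the $X_i$ and the $\bar X_j$ as it permutes the labels. The element $X_i$ anticommutes with $c_i$, and commutes with the other odd generators and with $e_{l,j}$ for $l\ne i$; similarly for $\bar X_j$. Multiplication by $e_{i,j}$ on either side kills $X_i+\bar X_j$. Finally,
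\begin{equation}\label{swap}
[X_l,p(X_i)]=[\tau_{i,l},p(X_i)],\qquad[\bar X_l,p(\bar X_i)]=[\bar\tau_{i,l},p(\bar X_i)]\qquad(l\ne i,\ p\in R[u]).
\end{equation}

\begin{Defn}[{\cite[Definitions~3.11 and~3.15]{GRSS}}]
Put $x_i=X_i-\sum_{l<i}\tau_{l,i}$ and $\bar x_j=\bar X_j-\sum_{l<j}\bar\tau_{l,j}$. The \emph{regular monomials} of $\widetilde{BC}_{r,t}$ are
\[
x^\beta d\,\bar x^\gamma=x_1^{\beta_1}\cdots x_r^{\beta_r}\,d\,\bar x_1^{\gamma_1}\cdots\bar x_t^{\gamma_t}\qquad(\beta\in\N^r,\ d\in\mathcal B_{r,t},\ \gamma\in\N^t).
\]
Those of $BC_{r,t}^{\rm aff}$ are their products with the monomials in $\omega_3,\omega_5,\ldots$.
\end{Defn}

It is easier to work with $X^\beta=X_r^{\beta_r}\cdots X_1^{\beta_1}$ and $\bar X^\gamma=\bar X_1^{\gamma_1}\cdots\bar X_t^{\gamma_t}$. Let $B$ be the image of $BC_{r,t}$ in $A$. Let $H$ be the subalgebra generated by the $s_i$ and $c_i$, and let $P$ be generated by $H$ and $x_1$. Define $\bar H$ and $\bar P$ in the same way with the barred generators.

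\begin{Lemma}\label{straight}
We have $P=\sum_\beta X^\beta H$ and $\bar P=\sum_\gamma\bar H\bar X^\gamma$. Moreover, $x^\beta d\,\bar x^\gamma-X^\beta d\bar X^\gamma$ is a linear combination of elements $X^{\beta'}d'\bar X^{\gamma'}$ with $d'\in\mathcal B_{r,t}$ and $|\beta'|+|\gamma'|<|\beta|+|\gamma|$.
\end{Lemma}

\begin{proof}
In a word in the $s_i$, $c_i$ and $X_i$, the letters $s_i,c_i$ can be moved to the right without changing the number of $X$'s. By \eqref{swap} with $p=u$, exchanging two adjacent $X$'s changes the word by a combination of words with fewer $X$'s. Induction on this number gives $P=\sum_\beta X^\beta H$ and $x^\beta-X^\beta\in\sum_{|\beta'|<|\beta|}X^{\beta'}H$. For $\bar P$, move the $\bar s_j,\bar c_j$ to the left instead. The last assertion follows because $\mathcal B_{r,t}$ spans $B$.
\end{proof}

\begin{Lemma}\label{local}
We have $\bar x_1B\subseteq PB+B\bar P$. If $e_1p(x_1)=e_1p^*(\bar x_1)$, then
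\[
e_1p(x_1)B\subseteq\omega(p)B+\sum_{i,\pm}p(\pm X_i)B+\sum_{j,\pm}B\,p^*(\pm\bar X_j).
\]
\end{Lemma}

\begin{proof}
Let $d=c^\alpha D\bar c^{\,\delta}$, and follow the edge of $D$ that starts at the top vertex $\bar1$. If it ends at the bottom vertex $\bar j$, then $\bar x_1d=\pm d\bar X_j$ by \eqref{fact}. Hence $e_1p(x_1)d=e_1p^*(\bar x_1)d=e_1d\,p^*(\pm\bar X_j)$.

Otherwise it ends at a top vertex $i$. Then $d\in c_i^\varepsilon e_{i,1}B$ by Lemma~\ref{slide}(2), where $\varepsilon=\alpha_i$, and so $\bar x_1d=\pm X_id$. If $i=1$, then $e_1p(x_1)c_1^\varepsilon e_1$ is $\omega(p)e_1$ or $0$, by (A6) and Lemma~\ref{bubble}(1). If $i\ne1$, then
\[
e_1p(x_1)c_i^\varepsilon e_{i,1}=c_i^\varepsilon e_1e_{i,1}\,p(x_1)=c_i^\varepsilon e_1(1,i)\,p(x_1)=p(\pm X_i)\,c_i^\varepsilon e_1(1,i).\qedhere
\]
\end{proof}

\begin{Prop}\label{span}
We have $A=PB\bar P$. Hence the elements $X^\beta d\bar X^\gamma$ span $A$, and so do the regular monomials.
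\end{Prop}

\begin{proof}
The element
\begin{equation}\label{y}
y=\bar x_1+\rho_{1,1}+\cdots+\rho_{r,1}
\end{equation}
commutes with $H$ by Lemma~\ref{basic}(2). It commutes with $x_1$ by (A5), since $x_1$ commutes with $\rho_{i,1}$ for $i\ge2$. So $y$ commutes with $P$. The algebra $A$ is generated by $P$, the $\bar s_j$, the $\bar c_j$, $y$ and $e_1$, and it suffices to show that $M=PB\bar P$ is stable under left multiplication by these.

This is clear for $P$. It is also clear for $\bar s_j$ and $\bar c_j$, which commute up to sign with homogeneous elements of $P$. By Lemma~\ref{local}, $yM=PyB\bar P\subseteq M$. Finally, by Lemma~\ref{straight}, $M$ is spanned by the elements
\begin{equation}\label{v}
v=h\,p(x_1)\,b\,\bar h,\qquad h=p_r(X_r)\cdots p_2(X_2),\quad b\in B,\quad\bar h\in\bar P,
\end{equation}
with $p,p_i\in R[u]$. We have $e_1v=h\,(e_1p(x_1)b)\,\bar h$, which lies in $M$ by Lemma~\ref{local}. Thus $A=M$, and the other assertions follow from Lemma~\ref{straight}.
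\end{proof}

\section{Homomorphisms from $\widetilde{BC}_{r,t}$ to $BC_{r+k,t}$}

Until Theorem~\ref{main}, the ground ring of $A$ is the polynomial ring $R_0=\Z[2^{-1}][\omega_1,\omega_3,\ldots]$. Fix $k\ge1$, consider $BC_{r+k,t}$ over $\C$, and let $K=\{r+1,\ldots,r+k\}$ be the set of new labels. We regard a diagram of $BC_{r,t}$ as a diagram of $BC_{r+k,t}$ whose permutation fixes $K$ pointwise.

\begin{Lemma}\label{trace}
There is a unique map $\tr:HC_{K\cup\{1\}}\to HC_K$ such that $e_1he_1=\tr(h)e_1$. It is an even homomorphism of $HC_K$-bimodules, and it sends $HC_{S\cup\{1\}}$ into $HC_S$ for every $S\subseteq K$.
\end{Lemma}

\begin{proof}
The algebra $HC_{S\cup\{1\}}$ is spanned by elements $h$, $hc_1$ and $h(a,1)h'$, where $h,h'\in HC_S$ and $a\in S$. As $e_1$ commutes with $HC_K$, multiplying these by $e_1$ on both sides gives $0$, $0$ and $hh'e_1$. The rest follows because $h\mapsto he_1$ is injective on $HC_K$, by Theorem~\ref{JK}.
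\end{proof}

\begin{Prop}\label{hom}
There is a ring homomorphism $\phi_k:A\to BC_{r+k,t}$ which sends each generator of $BC_{r,t}$ to the element of the same name, and
\[
x_1\mapsto\xi=-\sum_{a\in K}\tau_{a,1},\qquad\bar x_1\mapsto\bar\xi=\sum_{a\in K}\rho_{a,1},\qquad\omega_n\mapsto\tr(\xi^n).
\]
It satisfies $\phi_k(\omega_1)=-2k$.
\end{Prop}

\begin{proof}
By Lemma~\ref{basic}(2), $\xi$ and $\bar\xi$ commute with $HC_K$. So $\tr(\xi^n)$ is an even central element of $HC_K$. These elements therefore commute with one another and with the images of all generators. We check the relations in turn.

(A1) follows from Lemma~\ref{basic}(1) and the conjugation action of $W$.

(A2) The element $s_1\xi s_1-\tau_{1,2}=-\sum_{a\in K\cup\{1\}}\tau_{a,2}$ commutes with $HC_{K\cup\{1\}}$, which contains $\xi$. Next let $\eta=\bar s_1\bar\xi\bar s_1-\bar\tau_{1,2}=\sum_{b\in K}\rho_{b,2}-\bar\tau_{1,2}$, and let $a\in K$. The diagram $e_{a,1}$ commutes with $\rho_{b,2}$ for $b\ne a$, and with $\rho_{a,2}-\bar\tau_{1,2}$ by Lemma~\ref{basic}(3). So $\eta$ commutes with $e_{a,1}$. It also commutes with $c_a$, and hence with $\bar\xi$.

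(A3) holds because $e_1$ commutes with $\tau_{a,2}$ and $\rho_{a,2}$ for $a\in K$.

(A4) is Lemma~\ref{basic}(3), summed over $a\in K$.

(A5) holds because $\bar\xi+\rho_{1,1}=\sum_{a\in K\cup\{1\}}\rho_{a,1}$ commutes with $HC_{K\cup\{1\}}$.

(A6) holds for odd $n$ by the definition of $\tr$. For even $n$ we have
\[
e_1\xi^ne_1=e_1\bar c_1\xi^n\bar c_1e_1=e_1c_1\xi^nc_1e_1=-e_1\xi^ne_1,
\]
so this element is zero, as required.

Finally, $\tr((a,1))=1$ gives $\tr(\tau_{a,1})=2$, whence $\tr(\xi)=-2k$.
\end{proof}

We now determine the leading terms of the image of
\begin{equation}\label{mono}
\m=c^\alpha\,\omega^\nu X^\beta D\bar X^\gamma\,\bar c^{\,\delta},\qquad\omega^\nu=\omega_3^{\nu_3}\omega_5^{\nu_5}\cdots,\qquad c^\alpha D\bar c^{\,\delta}\in\mathcal B_{r,t}.
\end{equation}
Put $\deg\m=|\beta|+|\gamma|+\sum_nn\nu_n$. We say that a diagram $E$ of $BC_{r+k,t}$ has \emph{type} $(D,\beta,\gamma,\nu)$ if the cycle decomposition of $\widehat E$ arises from that of $\widehat D$ as follows. One inserts $\beta_i$ elements of $K$ immediately before each $i\le r$ and $\gamma_j$ elements of $K$ immediately before each $\bar j$. One then adjoins $\nu_n$ cycles of length $n$ inside $K$ for each odd $n\ge3$, and leaves the rest of $K$ fixed. For example, if $r=t=1$ and $\m=\omega_3X_1^2e_1\bar X_1$, the permutations in question are
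\[
(1,a_1,\bar1,a_2,a_3)(a_4,a_5,a_6)\qquad(a_1,\ldots,a_6\in K\text{ distinct}).
\]
A diagram has at most one type. Indeed, $\widehat D$ is recovered by erasing the elements of $K$ from the cycles of $\widehat E$, and $\beta,\gamma,\nu$ are recovered by counting the erased elements.

Let $\pi_m$ be the linear projection of $BC_{r+k,t}$ which keeps an element of the basis $\mathcal B_{r+k,t}$ if it has no factor $c_a$ with $a\in K$ and its permutation moves exactly $m$ elements of $K$, and which kills the other basis elements.

\begin{Prop}\label{lead}
Let $m\le k$. If $\deg\m<m$, then $\pi_m\phi_k(\m)=0$. If $\deg\m=m$, then $\pi_m\phi_k(\m)$ is a nonzero linear combination of basis elements $c^\alpha E\bar c^{\,\delta}$ in which $E$ has type $(D,\beta,\gamma,\nu)$.
\end{Prop}

\begin{proof}
\emph{Step 1: expansion.} For odd $n$ we have
\[
\phi_k(X_i)=-\sum_{a\in K}\tau_{a,i},\qquad\phi_k(\bar X_j)=\sum_{a\in K}\rho_{a,j},\qquad\phi_k(\omega_n)=-\sum_{a_1,\ldots,a_n\in K}\tr(\tau_{a_1,1}\cdots\tau_{a_n,1}).
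\]
Multiplying out gives $\phi_k(\m)=\pm\sum_{\ba}c^\alpha T_{\ba}\bar c^{\,\delta}$, with one overall sign. Here $\ba\in K^{\deg\m}$ lists all the summation indices, and $T_{\ba}$ is the corresponding product of traces, $\tau$'s, $D$ and $\rho$'s. Let $S$ be the set of entries of $\ba$. The term $c^\alpha T_{\ba}\bar c^{\,\delta}$ lies in the copy of $BC_{r+|S|,t}$ on the labels outside $K\setminus S$. This copy is spanned by basis elements whose permutations fix $K\setminus S$ pointwise. So $\pi_m$ kills the term if $|S|<m$, which proves the first assertion. From now on, $\deg\m=m$ and the entries of $\ba$ are distinct.

\emph{Step 2: the diagram.} Let $E=E_{\ba}$ be obtained from $T_{\ba}$ by replacing each $\tau_{a,i}$ with $(a,i)$, also inside the traces, and each $\rho_{a,j}$ with $e_{a,j}$. If $F$ is a diagram and $\widehat F$ fixes $a\in K$, then stacking creates no loop and gives
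\[
\widehat{(a,i)F}=(a,i)\circ\widehat F,\qquad\widehat{Fe_{a,j}}=(a,\bar j)\circ\widehat F.
\]
Indeed, the edge that ended at the target $i$, respectively $\bar j$, now ends at the target $a$, while the source $a$ is now joined to $i$, respectively $\bar j$. In other words, $a$ is inserted immediately before $i$ or $\bar j$ in its cycle. Moreover,
\[
\tr\big((a_1,1)\cdots(a_n,1)\big)=\tr\big((a_2,a_1)\cdots(a_n,a_1)(a_1,1)\big)=(a_2,a_1)\cdots(a_n,a_1)
\]
is an $n$-cycle on $\{a_1,\ldots,a_n\}$. Hence $E$ is a diagram of type $(D,\beta,\gamma,\nu)$, and the elements of $K$ moved by $\widehat E$ are exactly those of $S$.

\emph{Step 3: the odd generators.} Each $a\in S$ occurs in exactly one of the factors $(a,i)$ or $e_{a,j}$ used to form $E$. The element $c_a$ commutes with all the other factors and with $D$, and conjugation by $c_a$ commutes with $\tr$. So the first expressions in \eqref{taurho} give
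\[
T_{\ba}=\sum_{U\subseteq S}c_UEc_U^{-1},\qquad c_U=\prod_{a\in U}c_a.
\]
Slide the factors of $c_U^{-1}$ along their edges, using Lemma~\ref{slide}. This shows that $c_UEc_U^{-1}$ is, up to sign, the basis element with diagram $E$ whose odd generators are indexed by the symmetric difference of $U$ and $\widehat E(U)$.

If $\widehat E(U)\ne U$, then some $a\in U$ is not in $\widehat E(U)$, because the two sets have the same size. The factor $c_a$ survives, so $\pi_m$ kills $c^\alpha c_UEc_U^{-1}\bar c^{\,\delta}$. If $\widehat E(U)=U$, then $U$ is a union of some of the $|\nu|=\sum_n\nu_n$ adjoined cycles. These have odd length, so $\widehat E$ induces an even permutation of $U$, and $c_UEc_U^{-1}=E$. Therefore
\[
\pi_m\phi_k(\m)=\pm2^{|\nu|}\sum_{\ba}c^\alpha E_{\ba}\bar c^{\,\delta},
\]
where $\ba$ runs over the sequences of $m$ distinct elements of $K$. Since $m\le k$, the sum is a nonempty sum of basis elements over $\C$, and so it is not zero.
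\end{proof}

\begin{Theorem}\label{main}
Let $R$ be a commutative ring containing $2^{-1}$.
\begin{itemize}
\item[(1)] For any $\omega_1,\omega_3,\ldots\in R$, the regular monomials form an $R$-basis of $\widetilde{BC}_{r,t}$. So do the elements $X^\beta d\bar X^\gamma$ with $\beta\in\N^r$, $d\in\mathcal B_{r,t}$ and $\gamma\in\N^t$.
\item[(2)] For any $\omega_1\in R$, the regular monomials form an $R$-basis of $BC_{r,t}^{\rm aff}$.
\end{itemize}
In particular, both superalgebras are free of infinite rank.
\end{Theorem}

\begin{proof}
First let $R=R_0$. The elements $X^\beta d\bar X^\gamma$ span $A$ by Proposition~\ref{span}. The odd generators commute with the $X_i$ and $\bar X_j$ up to sign. So a nontrivial $R_0$-linear relation among these elements can be written as
\[
\sum_{\m}p_{\m}(\omega_1)\,\m=0,
\]
where $\m$ runs over a finite nonempty set of expressions \eqref{mono} and $0\ne p_{\m}\in\Z[2^{-1}][u]$. Let $m$ be the largest degree that occurs, and choose $k>m$ such that $p_{\m}(-2k)\ne0$ for every $\m$. Applying $\pi_m\phi_k$ gives
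\[
\sum_{\deg\m=m}p_{\m}(-2k)\,\pi_m\phi_k(\m)=0.
\]
By Proposition~\ref{lead}, the summands are nonzero. They involve disjoint sets of basis elements, because $c^\alpha E\bar c^{\,\delta}$ determines $\alpha$, $\delta$ and the type of $E$. This is a contradiction. So the $X^\beta d\bar X^\gamma$ form a basis, and by Lemma~\ref{straight} so do the regular monomials.

For general $R$, the presentation shows that $\widetilde{BC}_{r,t}$ is obtained from the superalgebra over $R_0$ by base change along $R_0\to R$. This proves (1). Part (2) is part (1) for the ground ring $R[\omega_3,\omega_5,\ldots]$.
\end{proof}

\section{A basis of the cyclotomic walled Brauer-Clifford superalgebra}

We return to an arbitrary $R$ with parameters $\omega_n\in R$. Fix $\ell\ge1$ and monic polynomials $f,g\in R[u]$ of degree $\ell$, each of them even or odd, such that
\begin{equation}\label{fg}
e_1f(x_1)=(-1)^\ell e_1g(\bar x_1)\quad\text{in }A.
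\end{equation}
This covers the polynomials of the form $u^k\prod_i(u^2-u_i^2)$ considered in \cite{GRSS}.

\begin{Defn}[{\cite[Definitions~3.14 and~6.4]{GRSS}}]
Let $I$ be the two-sided ideal of $A$ generated by $f(x_1)$ and $g(\bar x_1)$, and put $BC_{\ell,r,t}=A/I$. This quotient is \emph{admissible} if $\omega(u^nf)=0$ for all $n\ge0$.
\end{Defn}

Let $P_f=Pf(x_1)P$ and $\bar P_g=\bar Pg(\bar x_1)\bar P$, and consider the $R$-submodule
\[
J=P_fB\bar P+PB\bar P_g\subseteq I.
\]

\begin{Lemma}\label{Pf}
The ideal $P_f$ is spanned by the elements $p_r(X_r)\cdots p_1(X_1)h$, where $h\in H$ and some $p_i$ is divisible by $f$. The ideal $\bar P_g$ is spanned by the elements $\bar h\,p_1(\bar X_1)\cdots p_t(\bar X_t)$, where $\bar h\in\bar H$ and some $p_j$ is divisible by $g$.
\end{Lemma}

\begin{proof}
The ideal $P_f$ is spanned by the words in the $s_l,c_l,X_l$ with exactly one further letter $f(X_i)$. As $f$ is even or odd, moving the $s_l,c_l$ to the right preserves this form up to sign. By \eqref{swap} with $p=u$ or $p=f$, exchanging two adjacent polynomial letters changes the word by a combination of words of the same form with fewer letters $X_l$. Induction on the number of these letters completes the proof. For $\bar P_g$, move the $\bar s_l,\bar c_l$ to the left instead.
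\end{proof}

\begin{Prop}\label{ideal}
If $BC_{\ell,r,t}$ is admissible, then $I=J$.
\end{Prop}

\begin{proof}
We first show that $J$ is a left ideal, following the proof of Proposition~\ref{span}. Stability under $P$, $\bar s_j$ and $\bar c_j$ is clear. So is stability under the element $y$ in \eqref{y}, because $y$ commutes with $P$ and $yB\subseteq PB+B\bar P$. By Lemma~\ref{Pf}, $J$ is spanned by elements $v=h\,p(x_1)b\,\bar h$ as in \eqref{v} for which $h\in P_f$, or $\bar h\in\bar P_g$, or $f$ divides $p$. In the first two cases, $e_1v\in hPB\bar P\,\bar h\subseteq J$. In the third case, write $p=fq$. Admissibility, Lemma~\ref{bubble}(2) and \eqref{fg} give $\omega(p)=0$ and
\[
e_1p(x_1)=e_1f(x_1)q(-\bar x_1)=(-1)^\ell e_1g(\bar x_1)q(-\bar x_1).
\]
So $p^*$ can be chosen divisible by $g$. Then Lemma~\ref{local} gives $e_1p(x_1)b\in P_fB+B\bar P_g$, and again $e_1v\in J$.

Since $A=PB\bar P$, we have $f(x_1)A\subseteq J$. Hence the left ideal $J$ contains
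\[
L=Af(x_1)A+\sum_jAg(\bar X_j).
\]
It remains to show that $L$ is a right ideal, for then $I\subseteq L\subseteq J$. As $g$ is even or odd, $L$ is stable under right multiplication by $W$ and by the odd generators. The element $e_1$ commutes with $g(\bar X_j)$ for $j\ne1$. The defining relations of $A$ are preserved by reversing all words, so \eqref{fg} gives $g(\bar x_1)e_1=\pm f(x_1)e_1\in L$. Thus $LB\subseteq L$.

Finally, let $z$ be $x_1$ or $\bar x_1$. We claim that $z+b$ commutes with $\bar X_j$ for some $b\in B$. Granting this,
\[
g(\bar X_j)z=(z+b)g(\bar X_j)-g(\bar X_j)b\in L,
\]
and we are done. For $z=\bar x_1$, take $b=0$ if $j=1$ and $b=-\bar\tau_{j,1}$ otherwise. For $z=x_1$, conjugation by $W$ reduces the claim to $j=1$. Relations (A5), (A1) and (A4) then give
\[
[x_1,\bar x_1]=[e_1,x_1]+c_1[e_1,x_1]c_1=-[e_1+c_1e_1c_1,\,\bar x_1],
\]
so we may take $b=e_1+c_1e_1c_1$.
\end{proof}

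\begin{Theorem}\label{cyc}
The superalgebra $BC_{\ell,r,t}$ is a free $R$-module of rank $N=(2\ell)^{r+t}(r+t)!$ if and only if it is admissible. In that case, the regular monomials $x^\beta d\,\bar x^\gamma$ with all $\beta_i,\gamma_j<\ell$ form a basis, and the super rank is $(N/2,N/2)$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{main}, $B$ has basis $\mathcal B_{r,t}$, and the products
\[
p_r(X_r)\cdots p_1(X_1)\;b\;p'_1(\bar X_1)\cdots p'_t(\bar X_t)
\]
identify the $R$-module $A$ with $R[u]^{\otimes r}\otimes B\otimes R[u]^{\otimes t}$. By Lemma~\ref{Pf}, this identification induces
\[
A/J\cong\big(R[u]/(f)\big)^{\otimes r}\otimes B\otimes\big(R[u]/(g)\big)^{\otimes t}.
\]
So the $N$ elements $X^\beta d\bar X^\gamma$ with all $\beta_i,\gamma_j<\ell$ form a basis of $A/J$. Reduction modulo $f$ and $g$ does not raise degrees. Hence, by Lemma~\ref{straight}, the corresponding regular monomials form a basis of $A/J$ too. Half of them are even.

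If $BC_{\ell,r,t}$ is admissible, then it equals $A/J$ by Proposition~\ref{ideal}. Conversely, suppose that $A/I$ is free of rank $N$. The surjection $A/J\to A/I$ between free modules of the same finite rank is then an isomorphism, so $e_1$ belongs to a basis of $A/I$. Since $\omega(u^nf)e_1=e_1x_1^nf(x_1)e_1\in I$, we conclude that $\omega(u^nf)=0$ for all $n\ge0$.
\end{proof}

\end{document}
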